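\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}
\newcommand{\ux}{\underline{x}}
\newcommand{\dm}{\,d\mu}

\begin{document}
\title{Information Design in the Principal-Agent Problem\\ with Private Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regulator chooses what a principal observes about an agent, and the principal then contracts optimally under limited liability. Babichenko, Talgam-Cohen, Xu and Zabarnyi showed that if costs and incomes are commonly known, then two thresholds determine which utility profiles the regulator can implement. They left open the case of an agent with a private type. We extend their characterization to private types of any dimension, and to a principal who may offer a menu of contracts. For a risk-neutral agent and any atomless prior, every feasible profile in which the agent gets at least zero and the principal gets more than her best flat-wage profit is implementable with two signals. Under private values the boundary is attained as well. For priors with atoms we prove a version that contains the original risk-neutral theorem, and we show that its error term cannot be removed. With risk aversion the thresholds no longer describe all implementable profiles, but they still determine the principal's possible utilities. Finally, we prove threshold characterizations for constrained information structures, including an exact one for bounded noise.
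\end{abstract}

\section{Introduction}
\paragraph{Hidden actions and hidden types.}
A principal who hires an agent usually lacks two kinds of information. She does not see which \emph{action} he takes, which is the source of \emph{moral hazard}~\cite{Hol79}. She also does not know his \emph{type}, that is, what each action costs him and what income it brings her. This is the source of \emph{adverse selection}. A growing literature studies optimal contracts when both are present~\cite{ADT21,CMG21,GM22,GSW21}. It takes the signal on which payments are based as given.

\subsection{Designing the Information}
Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ} let a \emph{regulator} choose this signal before the principal chooses a contract. Their main theorem concerns a risk-neutral agent of a known type. It states that a feasible utility profile arises under some information structure if and only if the agent gets at least zero and the principal gets at least the welfare of the default action and of the cheapest other action. The latter threshold is what she earns from her best \emph{flat wage}, a contract that ignores the signal. They pose the extension to private types as an open problem.

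\begin{question*}
When the agent has both a hidden action and a private type, can the regulator still implement every feasible utility profile above the two thresholds?
\end{question*}

There is a good reason to expect a negative answer. An efficient outcome may require paying different amounts to different types, so the signal must reveal something about the type. The principal could then give up on effort and use the signal for wage discrimination, or for excluding the types she dislikes. She could also screen the types with a menu. To hold her to the flat-wage profit, the regulator must make all these deviations unprofitable at once.

\paragraph{Monitoring versus segmentation.}
For monopoly pricing, Bergemann, Brooks and Morris~\cite{BBM15} show that information about the buyer's type can generate a whole triangle of utility profiles. Their signal arrives \emph{before} the price is set, so each market segment is a separate problem. Our signal arrives \emph{after} the agent has acted. His constraints need only hold on average over the signals, and the principal is free to move pay from one signal to another. We nevertheless obtain a triangle of the same form, with any number of actions and one bit of information.

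\subsection{Applications}
A freelancing platform decides which performance indicators its clients see, while freelancers privately know their skills. An auditing authority decides what a procurement agency learns about a contractor's work, while the contractor privately knows his technology. In both cases the indicator reflects who the agent is as well as what he does. Our information structures are easy to interpret in such settings: they are noisy audits, passed with a probability proportional to the cost incurred plus a rent.

\subsection{Our Results}
Let $\ux$ be the principal's best flat-wage profit and let $W^*$ be the first-best welfare. With a risk-neutral agent, every implementable pair $(x,y)$ of utilities for the principal and the agent lies in the triangle
\[
\Delta:=\{(x,y):\ x\ge \ux,\ y\ge 0,\ x+y\le W^*\}.
\]
We show that for \emph{every} atomless prior, every point of $\Delta$ with $x>\ux$ is implementable (Theorem~\ref{thm:triangle}). We assume no single-crossing or regularity condition. The edge $x=\ux$ is implementable too if there are no \emph{lemons}: types whose cheapest action creates no surplus, and who accept a lower flat wage than some type whose cheapest action does. Under private values there are no lemons.

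This result rests on Theorem~\ref{thm:main}, which allows any prior. Fix an action for each type that would be implementable if the type were known, for example an efficient one. If all lemons are asked to work, then the principal's possible utilities are exactly the values between $\ux$ and the welfare. For a single type, this is the main theorem of~\cite{BTXZ}. Otherwise, we obtain all such values that exceed both $\ux$ and a term $\alpha$ that measures the largest atom of the prior. Examples show that neither $\alpha$ nor the exception at the edge can be removed.

For a risk-averse agent with finitely many types, the analogous characterization of utility profiles is false. However, if there are gains from trade with every lemon, then the principal can be held to any utility between her flat-wage and first-best profits, with no loss of efficiency (Theorem~\ref{thm:averse}).

We then constrain the regulator. Starting from \emph{any} information structure, adding one arbitrarily rare signal implements every efficient utility profile that gives the principal more than her original value (Theorem~\ref{thm:rare}; the prior is atomless and she offers a single contract). For a known type, the same holds for inefficient profiles. For the bounded-noise model of~\cite{BTXZ}, where only the implementable actions were known, we determine the implementable utility profiles (Theorem~\ref{thm:noise}).

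\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:neutral} and~\ref{sec:averse} treat risk-neutral and risk-averse agents, and Section~\ref{sec:constr} treats constraints. Earlier work is discussed further in Section~\ref{sec:related}, and open problems in Section~\ref{sec:con}. Appendix~\ref{ap:random} shows that the main result fails if the principal may offer lotteries over contracts.

\section{Model}\label{sec:model}
We add types to the model of~\cite{BTXZ}. The ingredients are as follows, and all sets and functions are measurable.
\begin{itemize}
\item The agent privately knows his \emph{type} $\theta$, drawn from a prior $\mu$ on a Borel subset $\Theta$ of a Euclidean space.
\item His \emph{actions} are $0,1,\ldots,n$. An action $i\ge1$ has a \emph{cost} $c_{\theta,i}\in(0,B]$ and brings the principal an \emph{income} $r_{\theta,i}\in[-B,B]$, where $B$ is a constant. Distinct actions of a type differ in cost or in income.
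\item Action $0$ is the \emph{default}. It is observed and unpaid, and $c_{\theta,0}=r_{\theta,0}=0$. The condition on $r_{\theta,0}$ is a normalization: subtracting it from all incomes of type $\theta$ shifts the principal's utility by a constant. A type is \emph{idle} if he takes action $0$, and \emph{works} otherwise.
\item The actions of each type are numbered so that action $1$ is a cheapest non-default action, with the highest income among those.
\item An \emph{information structure} $I$ assigns to each $\theta$ and $i\ge1$ a distribution $I_{\theta,i}$ over a finite set of $k$ signals.\footnote{Dependence on the type is standard in this literature~\cite{CMG21,GSW21}. It is also needed: without it, for $n=1$ every contract is equivalent to a flat wage.} We let $I_{\theta,0}$ be the zero vector.
\end{itemize}

A \emph{contract} is a vector $t\in\mathbb{R}^k_{\ge0}$ of transfers, and a \emph{menu} is a nonempty compact set of contracts. The principal offers a menu. The agent picks a contract $t$ from it and an action $i$, and then the signal is drawn. The principal gets $r_{\theta,i}-I_{\theta,i}\cdot t$ and the agent gets $I_{\theta,i}\cdot v(t)-c_{\theta,i}$. Here $v$ is applied coordinatewise; it is continuous, concave and strictly increasing, with $v(0)=0$. The agent is \emph{risk-neutral} if $v$ is the identity. Write $h:=v^{-1}$, with $h=\infty$ above the range of $v$, and $z^+:=\max\{z,0\}$.

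An \emph{action profile} $a$ assigns an action $a_\theta$ to each type. Put
\[
w_{\theta,i}:=r_{\theta,i}-h(c_{\theta,i}),\qquad W(a):=\int w_{\theta,a_\theta}\dm,\qquad W^*:=\int\max_{i\ge0} w_{\theta,i}\dm .
\]
By Jensen's inequality, a type who takes action $i$ and has utility $u\ge0$ gives the principal at most
\begin{equation}\label{eq:jensen}
r_{\theta,i}-h(c_{\theta,i}+u)\le w_{\theta,i}.
\end{equation}
Under risk neutrality, $w_{\theta,i}$ is the \emph{welfare} and she gets exactly $w_{\theta,i}-u$.

\paragraph{Implementability.}
As in~\cite{BTXZ}, we consider pure subgame perfect equilibria with the agent's ties broken in the principal's favor. The structure $I$ \emph{implements} $(a,x)$ if some equilibrium has action profile $a$ and gives the principal expected utility $x$. It implements the \emph{utility profile} $(x,y)$ if some equilibrium gives the two players these expected utilities. To prove that $I$ implements $(a,x)$, it suffices to check two things: some menu has a best response with actions $a$ that gives the principal $x$, and no best response to any menu gives her more.

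We use a device from~\cite{BTXZ}. To \emph{delete} an action $i\ge2$ of type $\theta$ is to set $I_{\theta,i}:=I_{\theta,1}$. A deleted action is either worse than action $1$ for the agent, or equally good for him and worse for the principal. It can therefore be ignored in both checks. The other actions are \emph{retained}.

\paragraph{Flat wages and lemons.}
The \emph{flat wage} $h(z)$ pays $h(z)$ on every signal. Under any information structure, it earns from type $\theta$
\[
g_\theta(z):=\begin{cases} r_{\theta,1}-h(z)&\text{if }c_{\theta,1}<z,\\ w_{\theta,1}^+&\text{if }c_{\theta,1}=z,\\ 0&\text{if }c_{\theta,1}>z.\end{cases}
\]
Let $\ux:=\sup_{z}\int g_\theta(z)\dm\ge0$. Since flat wages are always available, \eqref{eq:jensen} shows that every implementable pair $(a,x)$ satisfies
\begin{equation}\label{eq:nec}
\ux\le x\le W(a)\le W^*.
\end{equation}
A type is \emph{productive} if $w_{\theta,1}>0$. A \emph{lemon} is a non-productive type $\theta$ with $c_{\theta,1}<c_{\theta',1}$ for some productive type $\theta'$. There are no lemons under \emph{private values}, that is, when $r_{\theta,1}$ does not depend on $\theta$. The next lemma says that excluding non-productive types other than lemons does not help a principal who pays a flat wage.

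\begin{lemma}\label{lem:flat}
If $A\subseteq\Theta$ contains all productive types and all lemons, then $\int_A g_\theta(z)\dm\le\ux$ for every flat wage $h(z)$.
\end{lemma}
\begin{proof}
Let $\bar c$ be the supremum of $c_{\theta,1}$ over the productive types, or $0$ if there are none. Put $z':=\min\{z,\bar c\}$. Then $g_\theta(z)\le g_\theta(z')$ for all $\theta$. Indeed, if $z>\bar c$, then a type with $c_{\theta,1}\le\bar c$ is willing to work for the lower wage, and any other type has $g_\theta(z)\le w^+_{\theta,1}=0=g_\theta(z')$. A type outside $A$ is non-productive and has $c_{\theta,1}\ge\bar c\ge z'$, so $g_\theta(z')=0$. Hence $\int_A g_\theta(z)\dm\le\int g_\theta(z')\dm\le\ux$.
\end{proof}

\section{Risk-Neutral Agent}\label{sec:neutral}
In this section the agent is risk-neutral, so a pair $(a,x)$ gives him the expected utility $y=W(a)-x$. Call an action profile $a$ \emph{admissible} if $w_{\theta,a_\theta}\ge w_{\theta,1}^+$ for all $\theta$. By~\cite[Theorem~3.1]{BTXZ}, this says that $a_\theta$ would be implementable if $\theta$ were known. Every \emph{efficient} profile, in which each $a_\theta$ maximizes $w_{\theta,i}$, is admissible. Let
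\[
\alpha:=\sup_{\theta}\ \mu(\{\theta\})\,w_{\theta,1}^+ ,
\]
which is zero for an atomless prior.

\begin{theorem}\label{thm:main}
Let $a$ be an admissible action profile.
\begin{enumerate}
\item[(i)] If every lemon works under $a$, then $(a,x)$ is implementable if and only if $\ux\le x\le W(a)$.
\item[(ii)] In general, $(a,x)$ is implementable whenever $\max\{\ux,\alpha\}<x\le W(a)$.
\end{enumerate}
In both cases two signals, high and low, suffice, and the optimal menu is a single contract that pays only on the high signal.
\end{theorem}

With a single type there are no lemons and $\ux=\max\{w_0,w_1\}$, so part~(i) and~\eqref{eq:nec} give Theorem~3.1 of~\cite{BTXZ}. At the other extreme we obtain the triangle $\Delta$ of the introduction.

\begin{theorem}\label{thm:triangle}
Let $\mu$ be atomless. Every implementable utility profile lies in $\Delta$, and every $(x,y)\in\Delta$ with $x>\ux$ is implementable. If there are no lemons, then the set of implementable utility profiles is exactly $\Delta$. Two signals and a single contract suffice throughout.
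\end{theorem}

Since the optimal menus are singletons, both theorems also hold for a principal who may offer only one contract.

The constructions assign each type a rent, and send the high signal with probability proportional to cost plus rent. They differ in who receives the rent. In part~(i), each type gets the rent that a flat wage $P$ would give him. The types whose cheapest action costs at most $P$ then look identical when they take it. If the principal pays this pool at least $P$, she concedes all the rent. If she pays it less, she loses all other types and all additional effort, and is in effect paying a flat wage. In part~(ii), all the rent goes to a small set of low-cost types. Every deviation is then at best close to a mixture of the intended outcome and a flat wage.

\begin{example}
There are two equally likely types. Actions $1,2$ bring the incomes $6,10$. They cost $1,4$ to the first type and $5,8$ to the second. The best flat wage is $1$, so $\ux=5/2$. Efficiency requires action $2$ from both types, and $W^*=4$. Take $P=4$, which gives the rents $3$ and $0$, and send the high signal with the following probabilities:
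\begin{center}
\begin{tabular}{c|cc}
& Action $1$ & Action $2$\\\hline
First type & $4/8$ & $7/8$\\
Second type & $5/8$ & $8/8$
\end{tabular}
\end{center}
Paying $8$ on the high signal induces action $2$ from both types and earns the principal $5/2$. The proof below shows that this is optimal. The agent thus receives the entire gain from monitoring.
\end{example}

We need two lemmas. The first is the pooling argument. We prove it for every $v$, since it is used again in Section~\ref{sec:averse}.

\begin{lemma}\label{lem:pool}
Let $A\subseteq\Theta$ contain all productive types and all lemons, and suppose that $w_{\theta,i}\le0$ for all retained actions of the types outside $A$. Fix $P\ge0$, and for $\theta\in A$ and $i\ge1$ put
\begin{equation}\label{eq:score}
U_\theta:=(P-c_{\theta,1})^+,\qquad p_{\theta,i}:=c_{\theta,i}+U_\theta\ \ge P .
\end{equation}
Suppose that some distribution $D$ over the signals satisfies $P\,I_{\theta,i}\le p_{\theta,i}\,D$ coordinatewise, for all $\theta\in A$ and all retained $i\ge1$. Then under any menu, either every $\theta\in A$ has utility at least $U_\theta$, or the principal earns at most $\ux$.
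\end{lemma}
\begin{proof}
Let $z$ be the maximum of $D\cdot v(t)$ over the menu. If $\theta\in A$ has $c_{\theta,1}\le P$, then $p_{\theta,1}=P>0$. Thus $I_{\theta,1}\le D$, and as both are distributions, $I_{\theta,1}=D$. Such a type gets exactly $z-c_{\theta,1}$ from action $1$ with his best contract. The other types in $A$ have $U_\theta=0$. So the first alternative holds if $z\ge P$.

Suppose that $z<P$. A type $\theta\in A$ gets at most $\frac zP\,p_{\theta,i}-c_{\theta,i}$ from a retained action $i\ge1$. If $c_{\theta,1}>P$, this bound is negative and he is idle. If $c_{\theta,1}\le P$, it equals
\[
z-c_{\theta,1}-\Big(1-\frac zP\Big)(c_{\theta,i}-c_{\theta,1}).
\]
Hence a type in $A$ works if $c_{\theta,1}<z$ and is idle if $c_{\theta,1}>z$. If he works, he takes a cheapest action and has utility $z-c_{\theta,1}$. By~\eqref{eq:jensen}, he gives the principal at most $g_\theta(z)$. The types outside $A$ give her at most $0$. Lemma~\ref{lem:flat} completes the proof.
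\end{proof}

The second lemma says that small errors in incentives do not help the principal much. For an information structure $E$, let $V(E)\ge0$ be the supremum of her utility over single contracts.

\begin{lemma}\label{lem:robust}
For every $E$ and $x>V(E)$, there is $\delta\in(0,1)$ with the following property. Let $t$ be a contract, $G$ a set of types with $\mu(G)\ge1-\delta$, and $b$ an action profile such that
\begin{equation}\label{eq:approx}
E_{\theta,b_\theta}\cdot t-c_{\theta,b_\theta}\ \ge\ (1-\delta)E_{\theta,i}\cdot t-c_{\theta,i}\qquad\text{for all }\theta\in G,\ i\ge0 .
\end{equation}
Then $\int_G\big(r_{\theta,b_\theta}-(1-\delta)E_{\theta,b_\theta}\cdot t\big)\dm<x$.
\end{lemma}
\begin{proof}
Otherwise, take a counterexample $(t_m,G_m,b^m)$ for each $\delta=2^{-m}$, $m\ge1$. Since $x>0$, we have $\int_{G_m}E_{\theta,b^m_\theta}\cdot t_m\dm\le2B$. By~\eqref{eq:approx}, $E_{\theta,i}\cdot t_m\le2(E_{\theta,b^m_\theta}\cdot t_m+B)$ on $G_m$ for all $i$. So the transfer $t^j_m$ on any signal $j$ satisfies
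\[
t_m^j\int_{G_m}\max_i E_{\theta,i}(j)\dm\le6B .
\]
We may discard the signals that only a null set of types can send. Then $(t_m)$ is bounded, and along a subsequence it converges to a contract $t$.

By the Borel--Cantelli lemma, almost every $\theta$ lies in all but finitely many $G_m$. For such a type, \eqref{eq:approx} shows that every action occurring infinitely often as $b^m_\theta$ along the subsequence is a best response to $t$. As ties favor the principal, the upper limit of the integrand at $\theta$ is at most her utility from $\theta$ under $t$. The integrands are bounded above by $B$, so Fatou's lemma gives $x\le V(E)$, a contradiction.
\end{proof}

For the one-signal structure $E$ we have $V(E)=\ux$. Thus for each $x>\ux$ there is $\delta>0$ such that the following holds for any information structure, menu and best response.
\begin{itemize}
\item[$(\ast)$] Suppose that only actions $0$ and $1$ are taken. Suppose also that, for some $z\ge0$, only types with $c_{\theta,1}\le z$ work, and every type can obtain an expected transfer of at least $(1-\delta)z$ with action $1$. Then the principal earns less than $x$.
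\end{itemize}
Indeed, the idle types have $c_{\theta,1}\ge(1-\delta)z$, so~\eqref{eq:approx} holds with $t=z$ and $G=\Theta$, and the working types are paid at least $(1-\delta)z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity in part~(i) is~\eqref{eq:nec}. For sufficiency in either part, put $y:=W(a)-x\ge0$ and $A:=\{\theta:a_\theta\neq0\}$. For each type, delete all actions other than $0$, $1$ and $a_\theta$. By admissibility, $A$ contains all productive types, and $a_\theta$ has the highest welfare among the retained actions. Therefore,
\begin{equation}\label{eq:rent}
\text{a menu that gives the agent at least $y$ in expectation gives the principal at most $x$.}
\end{equation}

\emph{Part (i).} Choose $P\ge0$ with $\int_A(P-c_{\theta,1})^+\dm=y$. This is possible by continuity; if $\mu(A)=0$, then $y=0$. Define $U_\theta$ and $p_{\theta,i}$ by~\eqref{eq:score}, and let $Q:=B+P$. A retained action $i\ge1$ of a type $\theta\in A$ sends the high signal with probability $p_{\theta,i}/Q$. The types outside $A$ always send the low signal.

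Consider the contract that pays $Q$ on the high signal and $0$ on the low one. The types outside $A$ are idle, and each $\theta\in A$ gets $U_\theta\ge0$ from every retained non-default action. So $a$ is a best response, and the principal earns $W(a)-y=x$.

Let $D$ send the high signal with probability $P/Q$. The inequality $P\,I_{\theta,i}\le p_{\theta,i}D$ is an equality at the high signal, and at the low signal it reduces to $P\le p_{\theta,i}$. By Lemma~\ref{lem:pool} and~\eqref{eq:rent}, no menu earns more than $\max\{x,\ux\}=x$.

\emph{Part (ii).} We first choose a set $J\subseteq A$ of positive measure and a number $\sigma$ such that
\[
c_{\theta,1}\le\sigma\text{ on }J,\qquad c_{\theta,1}\ge\sigma\text{ almost everywhere on }A\setminus J,\qquad \int_J w_{\theta,1}^+\dm\le x .
\]
We have $\mu(A)>0$, because $W(a)\ge x>0$. Let $\sigma_0$ be the essential infimum of $c_{\theta,1}$ on $A$, and let $A_0:=\{\theta\in A:c_{\theta,1}=\sigma_0\}$. If $\mu(A_0)=0$, take $\sigma$ slightly above $\sigma_0$ and $J:=\{\theta\in A:c_{\theta,1}\le\sigma\}$; its measure is positive and as small as we wish. Otherwise take $\sigma:=\sigma_0$. If $A_0$ contains an atom, let $J$ be that atom, which works since $x>\alpha$. If not, let $J$ be a subset of $A_0$ of small positive measure.

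Let $Y_\theta:=y/\mu(J)$ on $J$ and $Y_\theta:=0$ elsewhere. Every retained action $i\ge1$ of every type, including the types outside $A$, sends the high signal with probability $\kappa(c_{\theta,i}+Y_\theta)$. Here $\kappa>0$ is any number small enough that these probabilities are at most the $\delta$ of~$(\ast)$. Under the contract that pays $1/\kappa$ on the high signal only, each such action gives utility $Y_\theta$. Since $J\subseteq A$, the profile $a$ is a best response, and the principal earns $x$.

Now fix any menu. A contract with transfers $t^H,t^L$ has the \emph{base} $\beta:=t^L\ge0$ and the \emph{slope} $\lambda:=\kappa(t^H-t^L)$. Under it, a retained action $i\ge1$ gives utility
\begin{equation}\label{eq:affine}
\beta+\lambda Y_\theta-(1-\lambda)c_{\theta,i}.
\end{equation}
If some contract has $\lambda\ge1$, then every type gets at least $Y_\theta$, and~\eqref{eq:rent} applies. So assume that all slopes are below $1$. By~\eqref{eq:affine}, only actions $0$ and $1$ are taken. Let $z$ be the maximum of $\beta/(1-\lambda)$ over the menu, and let $(\beta,\lambda)$ attain it. By~\eqref{eq:affine}, a type outside $J$ works only if $c_{\theta,1}\le z$. There are three cases.

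\emph{Case 1: $z<\sigma$.} Almost every working type outside $J$ lies outside $A$, and so is non-productive. The principal earns at most $\int_Jw^+_{\theta,1}\dm\le x$.

\emph{Case 2: $z\ge\sigma$ and $\lambda<0$.} Only types with $c_{\theta,1}\le z$ work. Also $\beta=(1-\lambda)z\ge z$, and the low signal has probability at least $1-\delta$. So~$(\ast)$ applies.

\emph{Case 3: $z\ge\sigma$ and $0\le\lambda<1$.} By~\eqref{eq:affine} and $c_{\theta,1}\le z$ on $J$, every type has utility at least $(1-\lambda)(z-c_{\theta,1})^++\lambda Y_\theta$. The set $S$ of working types therefore lies between $\{c_{\theta,1}<z\}$ and $\{c_{\theta,1}\le z\}$. Subtracting the agent's utility from the welfare, we see that the principal earns at most
\[
(1-\lambda)\int_S(r_{\theta,1}-z)\dm+\lambda\Big(\int_Sw_{\theta,1}\dm-y\Big)\ \le\ (1-\lambda)\,\ux+\lambda\,(W(a)-y)\ \le\ x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
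Necessity follows from~\eqref{eq:nec}. Let $(x,y)\in\Delta$, where $x>\ux$ or there are no lemons. Put $W:=x+y$ and $W_1:=\int w^+_{\theta,1}\dm$. If $W=0$, then $x=y=\ux=0$, and an uninformative signal with the zero contract works.

Suppose that $W\ge W_1$. Let the types in some set take an efficient action, and let the others take the better of actions $0$ and $1$. As $\mu$ is atomless, the set can be chosen so that this admissible profile has welfare $W$. Theorem~\ref{thm:main} applies, with $\alpha=0$.

It remains to treat $0<W<W_1$. Delete all actions other than $0$ and $1$. Let $\sigma$ be the least number with $\int_{\{c_{\theta,1}\le\sigma\}}w^+_{\theta,1}\dm\ge W$. Let $L$ consist of all types with $c_{\theta,1}<\sigma$ and enough productive types with $c_{\theta,1}=\sigma$ that $\int_Lw^+_{\theta,1}\dm=W$. For every $z$,
\begin{equation}\label{eq:sub}
\int_Lg_\theta(z)\dm\ \le\ \int_Lg_\theta(\min\{z,\sigma\})\dm\ \le\ \ux,
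\end{equation}
since $g_\theta(\min\{z,\sigma\})\ge0$ outside $L$. Apply Theorem~\ref{thm:main} to the restriction of $\mu$ to $L$ (its total mass only rescales utilities), with the profile in which exactly the productive types work. We get signal distributions for the types in $L$ and a contract $t_*$ that earns $x$ from $L$ and leaves the agent $y$. No menu earns more than $x$ from $L$. We must now keep the other types idle.

Suppose first that $x>\ux$. Use part~(ii), with $\kappa$ so small that the high signal has probability at most the $\delta$ that~$(\ast)$ provides for the whole population. Let the types outside $L$ always send the low signal, so that they are idle under $t_*$. Given a menu, let $z$ be its largest transfer on the low signal. If $z<\sigma$, then the types outside $L$ are idle and the principal earns at most $x$. If $z\ge\sigma$, then~$(\ast)$ applies.

Suppose instead that there are no lemons. By the minimality of $\sigma$, a type with $c_{\theta,1}<\sigma$ is cheaper than some productive type. Hence all types in $L$ are productive. Give every type outside $L$ the distribution $\bar I$, the average of $I_{\theta,1}$ over $L$. By~\eqref{eq:sub},
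\[
\int_L(r_{\theta,1}-\bar I\cdot t_*)\dm=x\ \ge\ \ux\ \ge\ \int_L(r_{\theta,1}-\sigma)\dm .
\]
So $\bar I\cdot t_*\le\sigma$, and being idle is a best response to $t_*$ outside $L$. Given a menu, let $t$ maximize $\bar I\cdot t$ over it, and let $z$ be the maximum. If $z<\sigma$, we are done as before. If $z\ge\sigma$, note that a type in $L$ gives the principal at most $r_{\theta,1}-I_{\theta,1}\cdot t$. This is clear if he works, and if he is idle then $I_{\theta,1}\cdot t\le c_{\theta,1}<r_{\theta,1}$. Thus $L$ gives her at most $\int_L(r_{\theta,1}-z)\dm=\int_Lg_\theta(z)\dm$. The other types in effect face the flat wage $z$. In total she earns at most $\ux\le x$.
\end{proof}

\subsection{Tightness}
One might hope that the weak thresholds $x\ge\ux$ and $y\ge0$ suffice for every prior and every feasible profile. The next examples, which have $n=1$, show that this is false, and that each qualification in our theorems is needed.

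\begin{example}[The atom term and the edge]\label{ex:lemon}
Two equally likely types have cost and income $(1,0)$ and $(2,3)$. The first is a lemon, $\ux=0$, and $\alpha=W^*=1/2$. In the efficient profile only the second type works. If he is paid more than $2$, the principal gains by scaling the menu down. So this profile is implementable only with $x=1/2=\alpha$.

Now replace each type by a continuum of copies, so that $\mu$ is atomless. Suppose that the corner $(0,1/2)$ of $\Delta$ is implemented. Then the lemons are idle, and the productive types work for an average transfer of $3$. Let $m\ge3$ be the essential supremum of their expected transfers, and multiply the menu by $5/(2m)<1$. The lemons stay idle. A positive measure of productive types still work, and almost all of them are paid at most $5/2$. The principal now earns a positive amount, a contradiction.
\end{example}

\begin{example}[Admissibility]
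Two equally likely types have cost and income $(1,2)$ and $(3,6)$. There are no lemons and $\ux=1$. The utility profile $(3/2,0)$ is feasible, but only if the second type works alone and both types have utility $0$. The principal would then add the flat wage $1$ to her menu and earn $2$.
\end{example}

\section{Risk-Averse Agent}\label{sec:averse}
We now allow any concave $v$, and let $\Theta$ be finite with $\mu$ of full support. Here $W^*$ is the principal's first-best profit. Call an outcome \emph{Pareto efficient} if no assignment of actions and (possibly random) transfers, with idle types unpaid, gives the principal more while leaving every type at least as well off.

The two-signal construction exposes the agent to risk, which wastes surplus. We avoid this with more signals and a menu. Each contract pays a fixed amount if the signal reaches a target. Each type selects a target that he meets with certainty, and the probability of meeting a higher target falls just fast enough to leave him indifferent.

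\begin{theorem}\label{thm:averse}
Suppose that every lemon $\theta$ has an action $i\ge1$ with $w_{\theta,i}\ge0$. Then some information structure gives the principal the equilibrium utility $x$ if and only if $\ux\le x\le W^*$. Moreover, every such $x$ is implemented by a Pareto efficient outcome in which each type receives a deterministic transfer.
\end{theorem}
\begin{proof}
Necessity is~\eqref{eq:nec}. Let $A$ be the set of types that have an action $i\ge1$ with $w_{\theta,i}\ge0$. It contains all productive types and all lemons. If $A$ is empty, then $W^*=0$ and the zero contract works. Otherwise, with $p_{\theta,i}$ as in~\eqref{eq:score}, let
\[
X(P):=\sum_{\theta\in A}\mu(\{\theta\})\max_{i\ge1}\big(r_{\theta,i}-h(p_{\theta,i})\big).
\]
This is a continuous function into $[-\infty,\infty)$. It equals $W^*$ for small $P>0$ and tends to $-\infty$. Choose $P>0$ with $X(P)=x$, and let $a_\theta$ attain the maximum for $\theta\in A$.

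Let $P=q_1<\cdots<q_k$ be the distinct values among $P$ and the $p_{\theta,i}$, and use them as signals. With the convention $1/q_{k+1}=0$, define for each such value $q$ the distribution
\[
D_q(q_j):=\begin{cases}q\,(1/q_j-1/q_{j+1})&\text{if }q_j\ge q,\\0&\text{otherwise.}\end{cases}
\]
Set $I_{\theta,i}:=D_{p_{\theta,i}}$ for $\theta\in A$. The other types always send one additional signal.

Let $t_q$ pay $h(q)$ on the signals $q_j\ge q$ and $0$ elsewhere. Offer the menu of all $t_q$ with $q=p_{\theta,a_\theta}$ for some $\theta\in A$. Under $D_p$, the signal is at least $q$ with probability $\min\{1,p/q\}$, so $D_p\cdot v(t_q)=\min\{p,q\}$. Hence a type $\theta\in A$ gets at most $p_{\theta,i}-c_{\theta,i}=U_\theta$ from any action $i\ge1$. He gets exactly $U_\theta\ge0$ from action $a_\theta$ and his own contract, which then pays $h(p_{\theta,a_\theta})$ with certainty. The other types are idle, and the principal earns $X(P)=x$.

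Consider any assignment that gives each $\theta\in A$ at least $U_\theta$ and the other types at least $0$. By~\eqref{eq:jensen}, it gives the principal at most $X(P)$. Here we use that $\theta\in A$ can be idle only if $U_\theta=0$, in which case his term in $X(P)$ is nonnegative. This proves Pareto efficiency. Finally, $P\,D_p\le p\,D_P$ for all $p\ge P$, so Lemma~\ref{lem:pool} applies with $D=D_P$. Every menu thus either yields such an assignment or earns at most $\ux\le x$.
\end{proof}

For a known type, \cite[Theorem~4.1]{BTXZ} shows (when $v(z)/z\to0$) that every feasible utility profile above the two thresholds is implementable. This statement does not extend to private types, even under private values.

\begin{example}\label{ex:averse}
Let $v(z)=\sqrt z$. Actions $1,2$ bring the incomes $8,20$. Two equally likely types have the costs $1,3$ and $2,5$. The best flat wage is $4$, and $\ux=4$. If the first type takes action $2$, the second takes action $1$, and both are paid $9$, then the utility profile is $(5,1/2)$. We claim that this profile is not implementable.

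It requires the two types' utilities to sum to $1$, and the principal's earnings from them to sum to $10$. By~\eqref{eq:jensen}, her earnings sum to at most $4$ if some type is idle, at most $6$ if the second type takes action $2$, and at most $8$ if both take action $1$. So the actions are as above. By the strict convexity of $h$, the utilities are $0$ and $1$ and both types are paid $9$ with certainty.

Let $t$ be the second type's contract, and offer the menu consisting of $\frac49t$ and the flat wage $1$. The scaling multiplies $v(t)$ by $2/3$. So working under $\frac49t$ gives the first type negative utility, and he takes the flat wage. The second type gets $0$ from action $1$ under $\frac49t$, and at most $\frac23\cdot6-5<0$ from action $2$. The principal earns $(7+4)/2>5$.
\end{example}

\section{Limiting the Power of the Regulator}\label{sec:constr}
In this section the agent is risk-neutral and, as in~\cite{BTXZ}, the principal offers a single contract. Suppose that an information structure $E$ is already in place and the regulator can barely change it. An \emph{$\epsilon$-perturbation} of $E$ sends one new signal with a probability of at most $\epsilon$, which may depend on the type and the action, and otherwise draws a signal from $E$.

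\begin{theorem}\label{thm:rare}
Suppose that either (i) $\mu$ is atomless and $a$ is efficient, or (ii) there is a single type and $a$ is any action. Then for every $E$, every $\epsilon>0$ and every $x$ with $V(E)<x\le W(a)$, some $\epsilon$-perturbation of $E$ implements $(a,x)$.
\end{theorem}

This gives a threshold theorem for an arbitrary family $\mathcal I$ of allowed information structures. Let $T:=\inf_{E\in\mathcal I}V(E)$. No $x<T$ is implementable within $\mathcal I$. For $a$ as in the theorem, every $x\in(T,W(a)]$ is implementable if the constraint may be violated with an arbitrarily small probability. No violation is needed if $\mathcal I$ contains all sufficiently small perturbations of each of its members. An example is a strict bound on the \emph{expected} distance between the action and a label attached to the signal, where signals may share a label.

\begin{proof}
(i) Fix $x'\in(V(E),x)$, and take $\delta$ from Lemma~\ref{lem:robust} for $x'$. Since $W(a)>0$, there is a set $J$ of types who work under $a$ with $0<\mu(J)\le\delta$ and $2B\mu(J)\le x-x'$. Let $y:=W^*-x$, and let $Y_\theta:=y/\mu(J)$ on $J$ and $Y_\theta:=0$ elsewhere. Send the new signal with probability $\kappa(c_{\theta,i}+Y_\theta)$, where $\kappa>0$ makes all these probabilities at most $\min\{\epsilon,\delta\}$. Paying $1/\kappa$ on the new signal only makes $a$ a best response and earns $x$.

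Consider a contract that pays $t$ on the old signals and $\lambda/\kappa\ge0$ on the new one. If $\lambda\ge1$, then the agent gets at least $y$ and the principal at most $x$. Otherwise put $t':=t/(1-\lambda)$, and let $b$ be a best response. A type outside $J$ gets
\[
(1-\lambda)\big[(1-\kappa c_{\theta,i})E_{\theta,i}\cdot t'-c_{\theta,i}\big]
\]
from action $i$. So~\eqref{eq:approx} holds for $t'$ and $G=\Theta\setminus J$, and this type gives the principal at most
\[
\lambda w_{\theta,a_\theta}+(1-\lambda)\big[r_{\theta,b_\theta}-(1-\delta)E_{\theta,b_\theta}\cdot t'\big].
\]
A type in $J$ gets at least $\lambda Y_\theta-(1-\lambda)B$ from action $1$, so he gives her at most $\lambda(w_{\theta,a_\theta}-Y_\theta)+2(1-\lambda)B$. By Lemma~\ref{lem:robust}, she earns at most
\[
\lambda(W^*-y)+(1-\lambda)\big(x'+2B\mu(J)\big)\le x .
\]

(ii) We omit $\theta$. Since $w_a\ge x>0$, we have $a\ne0$ and $s:=r_a-x\ge c_a$. Take $\delta$ from Lemma~\ref{lem:robust} for $x$, and let $\kappa:=\min\{\epsilon,\delta\}$. For $\rho\in[0,1]$, let $I^\rho$ send the new signal with probability $\kappa$ under $a$, and with probability $\kappa\rho$ under the other non-default actions.

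Given a contract that pays $t$ on the old signals and $\tau$ on the new one, put $t':=(1-\kappa\rho)t+\kappa\rho\tau\mathbf 1$. Each action $i\neq a$ is paid $E_i\cdot t'$, and action $a$ is paid at least $(1-\kappa)E_a\cdot t'$. So a best response other than $a$ satisfies~\eqref{eq:approx} for $t'$, and gives the principal less than $x$. It remains to find $\rho$ for which the least expected transfer that makes $a$ a best response is $s$.

Let $R$ be the set of $\rho$ for which some contract makes $a$ a best response with an expected transfer of at most $s$. Paying $c_a/\kappa$ on the new signal shows that $0\in R$. For $\rho=1$, action $a$ is paid exactly $E_a\cdot t'$, so $1\notin R$ because $x>V(E)$. The contracts in question pay every action at most $s+B$ in expectation. Apart from signals that are never sent, they are therefore bounded uniformly in $\rho$, and so $R$ is closed. Let $\rho^*:=\max R<1$. Suppose that under $I^{\rho^*}$ some contract makes $a$ a best response for less than $s$. Raising $\tau$ slightly makes $a$ the unique best response, still for less than $s$. This persists for a slightly larger $\rho$, contradicting the choice of $\rho^*$.
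\end{proof}

\subsection{Bounded Noise}
For the bounded-noise model of~\cite{BTXZ} we can compute the threshold and attain it without violating the constraint. There is a single type, and we assume that $c_1<\cdots<c_n$. Fix an integer $d\ge1$. The family $\mathcal I(d)$ consists of the structures with signals $1,\ldots,n$ in which action $i$ sends only signals $j$ with $|i-j|\le d$, and every signal is sent by some action. Let
\[
T_d:=\max\Big\{0,\ w_1,\ \max_{1\le j\le n}\ \min_{1\le i\le n,\ |i-j|\le d}w_i\Big\}.
\]
Theorem~5.1 of~\cite{BTXZ} states that, when welfares are distinct, action $a$ is implementable within $\mathcal I(d)$ if and only if $w_a\ge T_d$. Its construction leaves the agent no utility. We combine it with the two-signal construction of the same paper to obtain every possible division of the welfare.

\begin{theorem}\label{thm:noise}
For $a\ge1$, some $I\in\mathcal I(d)$ implements $(a,x)$ if and only if $T_d\le x\le w_a$.
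\end{theorem}
\begin{proof}
Necessity follows from~\eqref{eq:nec} and the argument of~\cite[Proposition~5.2]{BTXZ}. Namely, pay only on signal $j$, the minimum of $c_i/I_i(j)$ over the actions that send $j$. This extracts the full welfare of one of those actions.

For sufficiency, put $s:=r_a-x\ge c_a$, and call an action $i\ge1$ \emph{safe} if $w_i\le x$. Action $1$ is safe, and every signal is within distance $d$ of a safe action. Cut $\{1,\ldots,n\}$ into intervals, each of which starts at a safe action and contains no other safe action. Each interval $[b,e]$ has $e-b\le2d$, so all its actions may send its middle signal $m:=\lceil(b+e)/2\rceil$.

Define $I'$ by letting them do so, with one exception. If $a$ is unsafe and lies in $[b,e]$, then the actions $b,\ldots,a-1$ send $m$ with probability $q:=1-(c_a-c_b)/s\in(0,1)$, and $m-1$ otherwise. The signal $m-1$ lies in $[b,e]$ and within distance $d$ of these actions.

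For each signal that $I'$ never sends, pick a safe action within distance $d$. Move a small probability mass to that signal from the lowest signal that this action sends under $I'$. The result $I$ lies in $\mathcal I(d)$. The unsafe actions are unchanged, and $I_b\ge(1-\delta)I'_b$ for every safe $b$, where $\delta>0$ is as small as we wish. In the exceptional interval we still have $I_b(m)=q$.

No contract earns more than $x$. This is clear if it induces a safe action or the default. Let it induce an unsafe action $i\in[b,e]$ with expected transfer $\tau$. If $I_i=I'_b$, then $\tau-c_i\ge(1-\delta)\tau-c_b$, so $\tau\ge(c_i-c_b)/\delta>B$ for small $\delta$. Otherwise the interval is exceptional and $i\ge a$. The actions above $a$ in it send the same signal as $a$ at a higher cost, so $i=a$. Then $\tau-c_a\ge q\tau-c_b$, which gives $\tau\ge s$.

Finally, let $[b,e]$ be the interval of $a$, and pay $s/I_a(m)$ on its middle signal only. No action outside $[b,e]$ is paid. If $a$ is unsafe, then $a$ and $b$ both give the agent $s-c_a\ge0$, and the other actions in the interval give less. If $a$ is safe, then $s=c_a$, action $a$ gives him $0$, and any other $i\in[b,e]$ gives at most $c_a/(1-\delta)-c_i<0$. So $a$ is a best response, and the principal earns $x$.
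\end{proof}

\section{Additional Related Literature}\label{sec:related}
\textbf{Closely related works.} The question, the known-type model, and the idea of a two-signal structure that keeps the agent indifferent to his cheapest action come from~\cite{BTXZ}. Mahzoon, Shourideh and Zetlin-Jones~\cite{MSZ23} let the agent garble a given performance measure. They show that two signals suffice, and give conditions under which he captures the whole surplus. Lin and Zhang~\cite{LZ23} optimize social objectives over the implementable set of~\cite{BTXZ}. In Garrett, Georgiadis, Smolin and Szentes~\cite{GGSS23}, the production technology itself is designed. In these models the agent has no private type.

\textbf{Information design under adverse selection.} Kartik and Zhong~\cite{KZ23} extend the triangle of~\cite{BBM15} to interdependent values. As in~\cite{BBM15}, information arrives before a price is posted and there is no hidden action. The distributions $D_q$ of Section~\ref{sec:averse} are the equal-revenue distributions that underlie the extremal markets of~\cite{BBM15}, used here for signals rather than values.

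\textbf{Contracts with private types.} Riordan and Sappington~\cite{RS88} study screening with a given signal that is realized after contracting, and Demougin and Garvie~\cite{DG91} add limited liability. Reimbursing observed costs is a classic tool in procurement~\cite{LT86}. In particular, the expected payment $\max\{P,c_{\theta,1}\}$ in our pooling construction is the payment under Rogerson's menu of a fixed price and cost reimbursement~\cite{Rog03}. There the principal chooses that menu for its simplicity, whereas here the signal is built so that she can do no better. Castiglioni and Chen~\cite{CC24} study the joint design of information and contracts, where the information concerns an uncertain task rather than the agent.

\section{Conclusions and Future Work}\label{sec:con}
For a risk-neutral agent, private types leave the threshold characterization of~\cite{BTXZ} essentially intact, once the principal's threshold is read as her flat-wage profit. For atomless priors we determined the implementable set up to one edge, and exactly when there are no lemons.

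Several cases remain open. For priors with atoms, we do not characterize the non-admissible action profiles, or the range $\ux\le x\le\alpha$ when some lemon is idle. We also do not know exactly when the edge $x=\ux$ is attained in the presence of idle lemons. For risk-averse agents and for menus of lotteries, Example~\ref{ex:averse} and Appendix~\ref{ap:random} show that a full characterization needs more than the two thresholds. Finally, our proof of Theorem~\ref{thm:rare}(i) covers neither menus nor inefficient profiles.

\appendix
\section{Allowing Lotteries over Contracts}\label{ap:random}
Suppose that the principal may offer a menu of lotteries over contracts, as in~\cite{CMG22}. The risk-neutral agent picks a lottery, sees the realized contract, and then acts. Theorem~\ref{thm:main}(i) does not extend to this setting, even approximately.

\begin{proposition}
With menus of lotteries, there is an instance with two types, both of whom work in the efficient profile, that has the following properties. The principal's value under an uninformative signal is $0$. Yet under every information structure, every equilibrium with efficient actions gives her more than $3/4$.
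\end{proposition}
\begin{proof}
The types $\theta$ and $\ell$ are equally likely. The costs and incomes of actions $1,2$ are $(2,6),(3,0)$ for $\theta$, and $(1,-4),(100,101)$ for $\ell$. Efficiency requires action $1$ from $\theta$ and action $2$ from $\ell$, and $W^*=5/2$. Write $u_\theta,u_\ell$ for the two types' utilities.

Under an uninformative signal, action $2$ is never taken. Let $q_\theta,q_\ell$ be the probabilities that the types work. Each can imitate the other, so $u_\ell\ge u_\theta+q_\theta$ and $u_\theta\ge u_\ell-q_\ell$. Hence $q_\ell\ge q_\theta$, and the principal earns at most $(4q_\theta-5q_\ell)/2\le0$.

Now take any $I$ and an equilibrium with efficient actions. The principal earns at least $0$, so $u_\theta\le5$. Let $t$ be the mean of the lottery chosen by $\ell$. Each type could choose that lottery and take a fixed action, so
\[
I_{\ell,2}\cdot t=100+u_\ell,\qquad I_{\ell,1}\cdot t\le1+u_\ell,\qquad I_{\theta,i}\cdot t\le8\quad(i=1,2).
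\]
Under the contract $2t$, type $\ell$ therefore takes action $2$ and gets $100+2u_\ell$, while type $\theta$ gets at most $16$.

Offer two options. One is the flat wage $5/2$. The other is the lottery that gives $2t$ with probability $\rho:=2/(100+2u_\ell)\le1/50$, and the zero contract otherwise. Type $\ell$ gets $2$ from the lottery and $3/2$ from the wage. Type $\theta$ gets at most $16/50$ from the lottery and $1/2$ from the wage. So $\ell$ takes the lottery, $\theta$ takes the wage, and the principal earns $\frac12\cdot\frac72+\frac12(\rho-2)>\frac34$. Her equilibrium utility is at least this large.
\end{proof}

\end{document}
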